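\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pf}{\noindent {\bf Proof: }}
\newcommand{\enpf}{\hfill $\Box$ \vspace{.2in} }

\begin{document}

\title{Finiteness, Existence and Stability of Collinear Relative Equilibria of $n$ Vortices with Arbitrary Circulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study collinear relative equilibria of the planar $n$-vortex problem for all $n$ and circulations of either sign. We prove that there are at most $n!/2$ of them for every choice of nonzero circulations, with no genericity assumption. Two vortices that spin against the rotation are never neighbors, and this is the only restriction on the ordering when each such vortex is less than half as strong as its neighbors. Linearly stable collinear relative equilibria exist for every $n$, and each must contain at least $(2n-9)/7$ counter-rotating vortices. The proofs rest on one identity for the velocity field and require no computer.
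\end{abstract}

\section{Introduction}

A relative equilibrium of the planar $n$-vortex problem is a configuration of point vortices that turns as a rigid body. Such configurations serve as models for the rotating patterns seen in superfluids, plasmas and the atmosphere~\cite{crystals}. For given circulations $\Gamma_1,\dots,\Gamma_n$ one asks whether they are finite in number, which arrangements occur, and which are stable. The first question is the vortex analog of Smale's sixth problem~\cite{smale}.

For vortices of one sign lying on a line, all three questions are settled. The argument of Moulton~\cite{moulton} gives one relative equilibrium for each ordering, and so $n!/2$ in all~\cite{oneil,palmore}. An argument of Conley (see~\cite{pacella}) shows that for $n\ge3$ each of them is unstable~\cite{stability}.

Much less is known when the signs are mixed, and finiteness can then fail: Roberts~\cite{continuum} found a continuum of non-collinear relative equilibria of five vortices. O'Neil~\cite{oneil} proved that there are at most $n!/2$ collinear relative equilibria for {\em generic} circulations, and gave lower bounds in certain cases. Hampton and Moeckel~\cite{HM} obtained the upper bound for all circulations when $n=4$. In the full plane, finiteness is known for all circulations when $n=4$~\cite{yu}, outside a set of codimension two when $n=5$~\cite{YZ}, and for generic circulations for every $n$~\cite{xue}.

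Mixed signs also make stability possible on a line. Aref~\cite{aref} found linearly stable collinear solutions with three vortices. Menezes and Roberts~\cite{MR} classified the collinear solutions with circulations $(1,1,1,m)$. They showed that half of the orderings disappear at $m=-1/2$ and the rest at $m=-1$, and that the latter are linearly stable for $m$ close to $-1$. We know of no earlier stable example with $n\geq5$. The spectral theory for mixed signs is developed in~\cite{HPX,stability}, and the extension of the Morse theoretic approach to this setting is raised as a problem in~\cite{morse}.

In this paper we treat the three questions on the line for every $n$ and all signs. Our main result, Theorem~\ref{thm:finite}, settles the finiteness problem for collinear relative equilibria: {\em for every choice of nonzero real circulations there are at most $n!/2$.} The bound is sharp, and there is no exceptional set, in contrast with the planar problem.

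Call a vortex {\em counter-rotating} if its circulation and the angular velocity have opposite signs. We show that two counter-rotating vortices are never adjacent (Theorem~\ref{thm:sign}). Conversely, every ordering that obeys this rule is realized when each counter-rotating vortex is less than half as strong as its neighbors (Theorem~\ref{thm:exist}). The constant $1/2$ is optimal, being the threshold found in~\cite{MR}.

We then prove that for every $n$ there is an open set of circulations with a linearly stable collinear relative equilibrium (Theorem~\ref{thm:stable}). These examples have $\lfloor (n-1)/2\rfloor$ counter-rotating vortices. A number proportional to $n$ is necessary: a collinear relative equilibrium with $q$ counter-rotating vortices has more than $(2n-7q-10)/3$ pairs of nonzero real eigenvalues (Theorem~\ref{thm:unstable}).

Our main tool is a quadratic identity for the velocity field. Identities of this kind are classical. They go back to the electrostatic problem of Stieltjes~\cite{stieltjes} and underlie the polynomial methods for vortex crystals~\cite{crystals}. The point we exploit is that, apart from a constant, one side of the identity involves only the {\em squares} of the circulations. It therefore retains positivity properties whatever the signs.

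Section~2 derives the identity and uses it to count solutions and classify their orderings. Section~3 is devoted to linear stability.

\section{Collinear Relative Equilibria with Arbitrary Circulations}

Let $n\ge2$. Denote by $z_j\in\mathbb C$ the position of the $j$th vortex and by $\Gamma_j\in\mathbb R\setminus\{0\}$ its circulation. The equations of motion are
\begin{equation}
\dot z_j \;=\; i\sum_{k\ne j}\frac{\Gamma_k}{\bar z_j-\bar z_k},\qquad 1\le j\le n. \label{eq:motion}
\end{equation}
The total circulation $\Gamma=\sum_j\Gamma_j$ is allowed to vanish.

\subsection{Defining equations}

\begin{define}
A {\em relative equilibrium} is a solution of (\ref{eq:motion}) that rotates rigidly about some point with angular velocity $\omega\ne0$. Vortex $j$ is {\em co-rotating} if $\omega\Gamma_j>0$ and {\em counter-rotating} if $\omega\Gamma_j<0$.
\end{define}

We count labeled configurations up to translation, rotation and scaling. If the vortices are collinear, their velocities are normal to the line, so the center of rotation lies on it. Taking the line as the real axis and the center as the origin, the positions $x_j$ satisfy $\omega x_j=F_j(x)$, where
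$$
F_j(x)=\sum_{k\ne j}\frac{\Gamma_k}{x_j-x_k}.
$$
We will study the system with $\omega=1$,
\begin{equation}
x_j=F_j(x),\qquad 1\le j\le n. \label{eq:main}
\end{equation}
A solution, real or complex, is always required to have distinct coordinates. Introduce the rational functions
$$
G(t)=\sum_j\frac{\Gamma_j}{t-x_j},\qquad U(t)=\sum_j\frac{\Gamma_j^2}{(t-x_j)^2},\qquad Y(t)=t-G(t).
$$
For a real solution, $-Y(t)$ is the fluid velocity across the axis in the rotating frame.

\begin{lemma}\label{lem:identity}
Let $x_1,\dots,x_n\in\mathbb C$ be distinct. (Here some $\Gamma_j$ may be zero.)
\begin{itemize}
\item[{\bf (i)}] If $x$ solves (\ref{eq:main}), then
\begin{equation}
Y(t)^2=t^2-2\Gamma+U(t). \label{eq:identity}
\end{equation}
\item[{\bf (ii)}] If $F_j(x)=\kappa$ for all $j$, then $(\kappa-G(t))^2=\kappa^2+U(t)$.
\end{itemize}
\end{lemma}

\pf
The partial fraction expansion of $G^2$ is
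$$
G^2=U+2\sum_j\frac{\Gamma_jF_j(x)}{t-x_j}.
$$
The sum on the right equals $tG-\Gamma$ in case (i) and $\kappa G$ in case (ii). Completing the square gives both formulas.
\enpf

\subsection{Finiteness}

\begin{theorem}\label{thm:finite}
For any nonzero real circulations $\Gamma_1,\dots,\Gamma_n$, system (\ref{eq:main}) has at most $n!$ complex solutions. Consequently, there are at most $n!/2$ collinear relative equilibria.
\end{theorem}

\pf
Let $X\subset\mathbb C^n$ be the set of solutions. We first show that $X$ is bounded. If not, there is a sequence of solutions with $R=\max_j|x_j|\to\infty$. After passing to a subsequence, $x_j/R\to a_j$ for each $j$. Choose one of these limits $a$ with $|a|=1$, and put
$$
S=\{j: a_j=a\},\qquad \Gamma_S=\sum_{j\in S}\Gamma_j.
$$
Let $C$ be the boundary of a closed disk centered at $a$ that contains neither $0$ nor any $a_j\ne a$. The rescaled functions
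$$
g(s)=R\,G(Rs)=\sum_j\frac{\Gamma_j}{s-x_j/R},\qquad h(s)=R^2U(Rs)=\sum_j\frac{\Gamma_j^2}{(s-x_j/R)^2}
$$
converge uniformly on $C$. Identity (\ref{eq:identity}) says that $2(tG-\Gamma)=G^2-U$. With $t=Rs$ this becomes
\begin{equation}
2R^2\left(g(s)-\frac{\Gamma}{s}\right)=\frac{g(s)^2-h(s)}{s}. \label{eq:rescaled}
\end{equation}
The right side is bounded on $C$, so the limit of $g$ on $C$ is $\Gamma/s$.

Now apply $\frac1{2\pi i}\oint_C ds$ to (\ref{eq:rescaled}). Far enough along the sequence, the left side gives exactly $2R^2\Gamma_S$. The right side converges to
$$
\frac1{2\pi i}\oint_C\left(\frac{\Gamma^2}{s^3}-\sum_j\frac{\Gamma_j^2}{s(s-a_j)^2}\right)ds=\frac1{a^2}\sum_{j\in S}\Gamma_j^2,
$$
which is finite and nonzero. But $\Gamma_S$ is a constant, so $2R^2\Gamma_S$ is either identically zero or unbounded. This contradiction shows that $X$ is bounded.

The set $X$ is constructible. By Chevalley's theorem, the values of each coordinate on $X$ form a finite set or the complement of a finite set in $\mathbb C$. They are bounded, so $X$ is finite. (This way of passing from boundedness to finiteness is used in~\cite{AK,yu}.)

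To count solutions we use B\'ezout's theorem, as in the generic case~\cite{oneil}. Multiply the $j$th equation of (\ref{eq:main}) by $\Gamma_jx_j^{l-1}$ and sum over $j$ to get
\begin{equation}
\sum_j\Gamma_jx_j^l-\sum_{j<k}\Gamma_j\Gamma_k\frac{x_j^{l-1}-x_k^{l-1}}{x_j-x_k}=0,\qquad 1\le l\le n. \label{eq:poly}
\end{equation}
These are polynomial equations of degrees $1,2,\dots,n$. On the open set where the $x_j$ are distinct, the matrix $(\Gamma_jx_j^{l-1})$ is invertible, so (\ref{eq:poly}) is equivalent to (\ref{eq:main}) there. Since $X$ is finite, each of its points is an isolated solution of (\ref{eq:poly}). The number of isolated solutions of a polynomial system in $\mathbb C^n$ is at most the product of the degrees, even if other components are present~\cite[Example 12.3.1]{fulton}. Hence $X$ has at most $n!$ points.

Finally, scale the positions of a collinear relative equilibrium so that $\omega=\pm1$. If $\omega=1$, then $\pm x\in X$. If $\omega=-1$, then $\pm ix\in X$. Different relative equilibria give disjoint pairs, so there are at most $n!/2$.
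\enpf

\begin{remark}
The bound is attained when all circulations have the same sign. The proof uses the fact that the circulations are real only to ensure that $\sum_{j\in S}\Gamma_j^2\ne0$.
\end{remark}

\subsection{Classifying the orderings}

Dividing all circulations by $\omega$ rescales time, and reverses it if $\omega<0$. This turns any collinear relative equilibrium into a real solution of (\ref{eq:main}), and we use this normalization in all the remaining proofs. The counter-rotating vortices are then those with $\Gamma_j<0$. We write $q$ for their number. The vortices divide the real axis into $n+1$ open intervals, which we call {\em gaps}.

\begin{lemma}\label{lem:zeros}
Let $x$ be a real solution of (\ref{eq:main}), let $\xi$ be a real zero of $Y$, and put $d_\xi=Y'(\xi)$. Then $\Gamma>0$, $d_\xi>1$, and
\begin{equation}
d_\xi^2=1+3\sum_j\frac{\Gamma_j^2}{(\xi-x_j)^4}. \label{eq:d}
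\end{equation}
\end{lemma}

\pf
Evaluating (\ref{eq:identity}) at $\xi$ gives $2\Gamma=\xi^2+U(\xi)>0$. Differentiating it twice gives (\ref{eq:d}). It remains to find the sign of $d_\xi$. For $s>0$, subtract the value of (\ref{eq:identity}) at $\xi$ from its value at $\xi+is$:
$$
\mathrm{Re}\left(Y(\xi+is)^2\right)=-s^2+\sum_j\Gamma_j^2\left(\mathrm{Re}\,\frac1{(\xi-x_j+is)^2}-\frac1{(\xi-x_j)^2}\right)<0.
$$
Thus $Y(\xi+is)$ is never real. Its imaginary part is positive for large $s$, because $Y(t)=t+O(1/t)$, and hence for all $s>0$. Dividing by $s$ and letting $s\to0$ gives $d_\xi\ge0$. Now $d_\xi>1$ follows from (\ref{eq:d}).
\enpf

\begin{theorem}\label{thm:sign}
Consider a collinear relative equilibrium with $q$ counter-rotating vortices.
\begin{itemize}
\item[{\bf (i)}] No two counter-rotating vortices are adjacent.
\item[{\bf (ii)}] The function $Y$ has exactly $r=n+1-2q$ real zeros.
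\item[{\bf (iii)}] If $\omega\Gamma\le0$, then $n$ is odd, the signs alternate along the line, and both end vortices are counter-rotating.
\end{itemize}
\end{theorem}

\pf
At the left end of a gap, $Y$ tends to $+\infty$ if that end is a negative vortex, and to $-\infty$ otherwise. At the right end, $Y$ tends to $-\infty$ if that end is a negative vortex, and to $+\infty$ otherwise. By Lemma~\ref{lem:zeros}, $Y$ is increasing at each real zero. It therefore cannot pass from $+\infty$ to $-\infty$ within a gap, which proves (i).

For the same reason, a gap with one negative end contains no zero, and a gap with no negative end contains exactly one. By (i), exactly $2q$ gaps have a negative end. This proves (ii).

If $\Gamma\le0$, there are no real zeros by Lemma~\ref{lem:zeros}. Every gap then has exactly one negative end, which proves (iii).
\enpf

\begin{remark}
Theorem~\ref{thm:sign} excludes collinear relative equilibria altogether in two general situations. The first is that $n$ is even and $\Gamma=0$. The second is that $\Gamma\ge0$ and the negative vortices outnumber the positive ones by at least two.
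\end{remark}

We now prove a converse to part (i).

\begin{theorem}\label{thm:exist}
Suppose that no two consecutive terms of $\Gamma_1,\dots,\Gamma_n$ are negative, and that $|\Gamma_k|<\Gamma_j/2$ whenever $\Gamma_k<0$ and $|j-k|=1$. Then there is a collinear relative equilibrium with $\omega>0$ and $x_1<x_2<\dots<x_n$.
\end{theorem}

\pf
Multiply the negative circulations by $\tau\in[0,1]$, and let $\Phi_\tau(x)=x-F(x)$ be the resulting map on the chamber $\mathcal C=\{x_1<\dots<x_n\}$. We will show that $\Phi_1$ has nonzero Brouwer degree.

At $\tau=0$ the positive vortices satisfy (\ref{eq:main}) by themselves. Their positions form the unique critical point of
$$
\frac12\sum_j\Gamma_jx_j^2-\sum_{j<k}\Gamma_j\Gamma_k\ln|x_j-x_k|,
$$
where the sums run over the positive vortices. Indeed, on the relevant chamber this function has a positive definite Hessian and tends to $+\infty$ at the boundary and at infinity. Each remaining vortex must sit at a zero of the corresponding function $Y$ in a prescribed gap, and no two share a gap. In every gap, $Y'>0$ and $Y$ takes all real values. So $\Phi_0$ has exactly one zero. The Jacobian there is block triangular with invertible diagonal blocks, and the degree is $\pm1$.

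It remains to show that the zeros of $\Phi_\tau$ form a compact subset of $[0,1]\times\mathcal C$. Let $\delta=\min_j(x_{j+1}-x_j)$. By (\ref{eq:main}), a positive lower bound on $\delta$ gives a bound on $x$. So suppose that $\delta\to0$ along a sequence of zeros. Passing to a subsequence, we may assume that $\delta=x_{l+1}-x_l$ for a fixed $l$, that the circulations converge to limits $\gamma_j$, and that each $(x_j-x_l)/\delta$ has a limit $\zeta_j\in[-\infty,\infty]$.

The indices with $\zeta_j$ finite form an interval $S$ with at least two elements, and these $\zeta_j$ are distinct. Multiply (\ref{eq:main}) by $\delta$ and pass to the limit. Since $\delta(x_j-x_l)\to0$ for $j\in S$, there is a constant $\kappa$ such that
\begin{equation}
\sum_{k\in S,\,k\ne j}\frac{\gamma_k}{\zeta_j-\zeta_k}=\kappa\qquad\mbox{for all } j\in S. \label{eq:cluster}
\end{equation}
By Lemma~\ref{lem:identity}(ii), the function $Z(t)=\kappa-\sum_{j\in S}\gamma_j/(t-\zeta_j)$ satisfies
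\begin{equation}
Z(t)^2=\kappa^2+\sum_{j\in S}\frac{\gamma_j^2}{(t-\zeta_j)^2}. \label{eq:Z}
\end{equation}
Some $\gamma_j$ with $j\in S$ is positive, so $Z$ has no real zero. If $\gamma_j=0$ for some $j\in S$, then (\ref{eq:cluster}) would give $Z(\zeta_j)=0$. Hence all these $\gamma_j$ are nonzero. Their signs alternate, since $Z$ would vanish between two neighbors of the same sign.

Each negative vortex in $S$ has a neighbor in $S$ that is more than twice as strong, and each positive vortex has at most two neighbors. So $\sigma=\sum_{j\in S}\gamma_j$ is positive. Multiplying (\ref{eq:cluster}) by $\gamma_j$ and summing gives $\kappa\sigma=0$, so $\kappa=0$. Then $Z(t)\sim-\sigma/t$ at infinity. As $Z$ has no real zero, both end vortices of $S$ are positive. Moreover, (\ref{eq:Z}) gives
\begin{equation}
\sigma^2=\sum_{j\in S}\gamma_j^2. \label{eq:resonance}
\end{equation}

The circulations in $S$ thus form a list $a_0,-b_1,a_1,\dots,-b_m,a_m$ with $m\ge1$ and $0<b_k<\frac12\min(a_{k-1},a_k)$. We claim that the sum $\sigma$ of any such list satisfies
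$$
\sigma\ge\max_k a_k\qquad\mbox{and}\qquad \sigma^2\ge\sum_k a_k^2+\sum_k b_k^2,
$$
and that the second inequality is strict when $m\ge1$. This will contradict (\ref{eq:resonance}).

The claim is trivial for $m=0$. For $m\ge1$, delete a smallest positive term $a$ and an adjacent term $-b$. What is left is a list of the same type with the same maximum, so by induction its sum $\sigma'$ is at least $a$. Then $\sigma=\sigma'+a-b>\sigma'$, and
$$
\sigma^2\ge\sigma'^2+2a(a-b)+(a-b)^2=\sigma'^2+a^2+b^2+2a(a-2b)>\sigma'^2+a^2+b^2.
$$
The claim follows by induction. The zero set is therefore compact, $\Phi_1$ has degree $\pm1$, and $\Phi_1$ has a zero in $\mathcal C$.
\enpf

\begin{remark}
Suppose there are $p$ positive and $q\le p+1$ negative vortices, and every negative vortex is less than half as strong as every positive one. Theorems~\ref{thm:sign} and~\ref{thm:exist} show that exactly
$$
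\frac{p!\,(p+1)!}{2\,(p+1-q)!}
$$
orderings, up to reversal, are realized with $\omega>0$. The constant $1/2$ cannot be increased. For circulations $(1,1,1,m)$ with $m\le-1/2$, there is no solution with the negative vortex in an interior position~\cite{MR}.
\end{remark}

\section{Linear Stability of Solutions}

\subsection{Background and a useful lemma}

We use the setting of~\cite{MR,stability}. Let $x$ be a real solution of (\ref{eq:main}). Put $M=\mathrm{diag}(\Gamma_1,\dots,\Gamma_n)$, and define the $n\times n$ matrix $A$ by
$$
(Av)_j=\sum_{k\ne j}\Gamma_k\frac{v_j-v_k}{(x_j-x_k)^2}.
$$
The matrix $MA$ is symmetric, and $I+A$ is the Jacobian of $x-F(x)$. The vectors $(1,\dots,1)$ and $x$ are eigenvectors of $A$, with eigenvalues $0$ and $1$.

In the rotating frame, a displacement $v+iw$ of the vortices satisfies the linearized equations
\begin{equation}
\dot v=(I-A)w,\qquad \dot w=-(I+A)v. \label{eq:linear}
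\end{equation}
The plane $V$ spanned by $(x,0)$ and $(0,x)$ corresponds to scaling and rotation. The relative equilibrium is {\em linearly stable} if the restriction of (\ref{eq:linear}) to the $M$-orthogonal complement of $V$ is diagonalizable, with nonzero imaginary eigenvalues. It is {\em unstable} if some eigenvalue has positive real part.

Our stable examples will satisfy the following condition.
\begin{itemize}
\item[{\bf (S)}] The matrix $A$ has $n$ distinct real eigenvalues, and those other than $1$ lie in $(-1,1)$.
\end{itemize}

\begin{lemma}\label{lem:criteria}
Let $x$ be a real solution of (\ref{eq:main}) with $q$ negative circulations.
\begin{itemize}
\item[{\bf (i)}] If (S) holds, then $x$ is linearly stable, and it continues to a solution satisfying (S) for all nearby circulations.
\item[{\bf (ii)}] If $M(A-I)$ has $k$ positive eigenvalues, then (\ref{eq:linear}) has at least $k-q$ pairs of nonzero real eigenvalues, counted with multiplicity.
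\end{itemize}
\end{lemma}

\pf
An eigenvector $e$ of $A$ with eigenvalue $\mu$ gives an invariant plane of (\ref{eq:linear}), spanned by $(e,0)$ and $(0,e)$. The eigenvalues on this plane are $\pm\sqrt{\mu^2-1}$.

(i) The eigenvectors of $A$ form an $M$-orthogonal basis. So the $n-1$ planes with $|\mu|<1$ span the $M$-orthogonal complement of $V$, which proves linear stability. The solution continues because $I+A$ is invertible. Condition (S) persists because simple real eigenvalues stay simple and real, and $1$ is always an eigenvalue.

(ii) This is a standard count for symmetric pencils. Let $\beta_1(\lambda)\ge\dots\ge\beta_n(\lambda)$ be the eigenvalues of the symmetric matrix $M(A-\lambda I)$. For large $\lambda$, exactly $q$ of them are positive and the others are negative. Hence each $\beta_l$ with $q<l\le k$ vanishes at some $\lambda>1$. The number that vanish at a given $\lambda$ is $\dim\ker(A-\lambda I)$. So $A$ has at least $k-q$ independent eigenvectors with real eigenvalues greater than $1$.
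\enpf

\subsection{Instability with few counter-rotating vortices}

To apply Lemma~\ref{lem:criteria}(ii) we need many directions in which $M(A-I)$ is positive. We obtain them from the $r=n+1-2q$ real zeros of $Y$. In this subsection $\xi$ and $\eta$ range over these zeros. For $c=(c_\xi)\in\mathbb R^r$, put
$$
\psi(t)=\sum_\xi\frac{c_\xi}{t-\xi}.
$$

\begin{lemma}\label{lem:sum}
We have $\sum_\xi 1/d_\xi\le1$.
\end{lemma}

\pf
Take $c_\xi=1/d_\xi>0$ and let $s=\sum_\xi c_\xi$. The rational function $\psi^3Y^2$ equals $s^3/t+O(t^{-2})$ at infinity, so its finite residues add up to $s^3$. Its residue at $\xi$ is $c_\xi^3d_\xi^2=c_\xi$. By (\ref{eq:identity}), its residue at $x_j$ is $3\Gamma_j^2\psi(x_j)^2\psi'(x_j)$, and this is nonpositive because $\psi'\le0$ on the real axis. Hence $s^3\le s$, and $s\le1$.
\enpf

Let $D=\mathrm{diag}(d_\xi)$, and let $K$ be the positive semidefinite $r\times r$ matrix with entries
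$$
K_{\xi\eta}=\sum_j\frac{\Gamma_j^2}{(x_j-\xi)^2(x_j-\eta)^2}.
$$

\begin{lemma}\label{lem:form}
If $v_j=\psi(x_j)$ for each $j$, then
$$
2\,v^TM(A-I)v=3\Big(\sum_\xi c_\xi\Big)^2+c^T(D^2-4D-K)c.
$$
\end{lemma}

\pf
Put
$$
m_{\xi\eta}=\sum_j\frac{\Gamma_j}{(x_j-\xi)(x_j-\eta)}.
$$
Since $G(\xi)=\xi$ at every zero, $m_{\xi\eta}=-(G(\xi)-G(\eta))/(\xi-\eta)=-1$ for $\xi\ne\eta$. Also $m_{\xi\xi}=d_\xi-1$. Therefore
\begin{equation}
v^TMv=\sum_{\xi,\eta}c_\xi c_\eta m_{\xi\eta}=c^TDc-\Big(\sum_\xi c_\xi\Big)^2. \label{eq:Mform}
\end{equation}
Next put
$$
s_{jk}=-\sum_\xi\frac{c_\xi}{(x_j-\xi)(x_k-\xi)}.
$$
For $j\ne k$ this is $(v_j-v_k)/(x_j-x_k)$, so $2v^TMAv=\sum_{j\ne k}\Gamma_j\Gamma_ks_{jk}^2$. The omitted diagonal terms add up to $\sum_j\Gamma_j^2s_{jj}^2=c^TKc$. The sum over all pairs $(j,k)$ is
$$
\sum_{\xi,\eta}c_\xi c_\eta m_{\xi\eta}^2=\Big(\sum_\xi c_\xi\Big)^2+c^T(D^2-2D)c.
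$$
Subtracting $c^TKc$ and twice (\ref{eq:Mform}) gives the formula.
\enpf

\begin{theorem}\label{thm:unstable}
A collinear relative equilibrium of $n$ vortices, $q$ of which are counter-rotating, has more than $(2n-7q-10)/3$ pairs of nonzero real eigenvalues. In particular, it is unstable unless $q\ge(2n-9)/7$.
\end{theorem}

\pf
If $r=0$, then $n=2q-1$ and the bound is negative. So assume $r\ge1$. The matrix $P=D^{-1}(K+4D)D^{-1}$ is positive definite. By (\ref{eq:d}) we have $K_{\xi\xi}=(d_\xi^2-1)/3$, so Lemma~\ref{lem:sum} gives
$$
\mathrm{tr}\,P=\sum_\xi\left(\frac13-\frac1{3d_\xi^2}+\frac4{d_\xi}\right)<\frac r3+4.
$$
Thus fewer than $r/3+4$ eigenvalues of $P$ are at least $1$. It follows that
$$
D^2-4D-K=D(I-P)D
$$
is positive definite on a subspace of dimension greater than $2r/3-4$.

By Lemma~\ref{lem:form}, the map $c\mapsto v$ is injective on this subspace, and $M(A-I)$ is positive definite on its image. Lemma~\ref{lem:criteria}(ii) now gives more than
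$$
\frac23(n+1-2q)-4-q=\frac{2n-7q-10}{3}
$$
real pairs. There is at least one such pair whenever $7q\le2n-10$.
\enpf

\subsection{Stable solutions for every $n$}

The stable solutions of~\cite{MR} approach a configuration in which a nearly neutral pair lies far from the other two vortices. This suggests building larger examples by inserting close pairs of opposite sign. We use weak pairs, which can be placed at almost any point of the line, and we choose the point so as to preserve stability.

Given a real solution $x$ and a point $s$ in one of its gaps, put
$$
u_j=\frac{\Gamma_j}{(s-x_j)^2},\qquad e_1=\sum_ju_j,\qquad e_2=\sum_{j<k}u_ju_k,
$$
and define the quadratic polynomial
$$
\chi_s(\mu)=(\mu-1)(\mu-3e_1)+6e_2.
$$

\begin{lemma}\label{lem:pair}
Suppose that $I+A$ is invertible and $Y(s)\ne0$. For small $\epsilon>0$ there is a real solution of (\ref{eq:main}) with $n+2$ vortices and the following properties.
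\begin{itemize}
\item[{\bf (i)}] The first $n$ vortices keep their circulations, and their positions tend to $x$ as $\epsilon\to0$.
\item[{\bf (ii)}] The two new vortices lie at $s$ and $s+\epsilon$. Their circulations have opposite signs and are $O(\epsilon)$.
\item[{\bf (iii)}] As $\epsilon\to0$, the eigenvalues of the new matrix $\widetilde A$ tend to those of $A$ together with the two roots of $\chi_s$.
\end{itemize}
\end{lemma}

\pf
Let $y_1,\dots,y_n$ be the unknown positions of the old vortices, and put $\widetilde Y(t)=t-\sum_j\Gamma_j/(t-y_j)$. Give the vortices at $s$ and $s+\epsilon$ the circulations
$$
\gamma_0=\epsilon\,\widetilde Y(s+\epsilon)\qquad\mbox{and}\qquad\gamma_1=-\epsilon\,\widetilde Y(s),
$$
respectively. Then (\ref{eq:main}) holds identically for the two new vortices. The remaining equations are
$$
y_j-F_j(y)-\frac{\gamma_0}{y_j-s}-\frac{\gamma_1}{y_j-s-\epsilon}=0,\qquad 1\le j\le n.
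$$
They are smooth in $(y,\epsilon)$ near $(x,0)$, where their Jacobian with respect to $y$ is $I+A$. The implicit function theorem gives (i) and (ii).

For (iii), write a vector in $\mathbb R^{n+2}$ as $(v,\alpha,\alpha+\epsilon\beta)$, where the last two entries belong to the vortices at $s$ and $s+\epsilon$. Put $\ell(t)=\sum_j\Gamma_jv_j/(t-y_j)^2$. The first $n$ entries of its image under $\widetilde A$ tend to $Av$, because $\gamma_0$ and $\gamma_1$ tend to zero. The last two entries are
\begin{align*}
&\big(\widetilde Y'(s)-1\big)\alpha+\widetilde Y(s)\beta-\ell(s),\\
&\big(\widetilde Y'(s+\epsilon)-1\big)(\alpha+\epsilon\beta)+\widetilde Y(s+\epsilon)\beta-\ell(s+\epsilon).
\end{align*}
The $\beta$-coordinate of the image is the second entry minus the first, divided by $\epsilon$. So in the coordinates $(v,\alpha,\beta)$, the matrix $\widetilde A$ converges to a block lower triangular matrix with diagonal blocks $A$ and
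$$
N=\begin{bmatrix}Y'(s)-1&Y(s)\\ Y''(s)&2Y'(s)-1\end{bmatrix}.
$$
Now $Y'(s)=1+e_1$. Differentiating (\ref{eq:identity}) twice gives
$$
Y'(s)^2+Y(s)Y''(s)=1+3(e_1^2-2e_2).
$$
Hence $\mathrm{tr}\,N=1+3e_1$ and $\det N=3e_1+6e_2$, so the characteristic polynomial of $N$ is $\chi_s$.
\enpf

Call the point $s$ {\em admissible} if
$$
0<e_1<\tfrac13\qquad\mbox{and}\qquad 0<24e_2<(1-3e_1)^2.
$$
This is an open condition. It implies that $\chi_s$ has two distinct roots in the interval $(3e_1,1)\subset(0,1)$.

\begin{theorem}\label{thm:stable}
For every $n\ge2$ there is a nonempty open set of circulations for which the $n$-vortex problem has a linearly stable collinear relative equilibrium with $\lfloor(n-1)/2\rfloor$ counter-rotating vortices.
\end{theorem}

\pf
We show by induction that for each $n$ there is a solution that has $\lfloor(n-1)/2\rfloor$ negative vortices, satisfies (S), and has an admissible point. The theorem then follows from Lemma~\ref{lem:criteria}(i).

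For $n=2$, take $\Gamma_1=\Gamma_2=2$ and $x=(-1,1)$. The eigenvalues of $A$ are $0$ and $1$. Every sufficiently large $s$ is admissible, since $e_1$ and $e_2$ are positive and tend to zero.

For $n=3$, take
$$
(\Gamma_1,\Gamma_2,\Gamma_3)=\left(\tfrac67,\,2,\,-\tfrac67\right),\qquad x=\left(-\tfrac57,\,\tfrac97,\,\tfrac{16}7\right).
$$
Substitution shows that (\ref{eq:main}) holds. The trace of $A$ is $13/7$, so its eigenvalues are $0$, $6/7$ and $1$. At $s=-26/7$ we have $(u_1,u_2,u_3)=(2/21,\,2/25,\,-1/42)$. This gives $e_1=53/350$ and $e_2=38/11025$. Since $24e_2<0.09$ and $(1-3e_1)^2>0.29$, this point is admissible.

Now suppose the statement holds for $n$. For each eigenvalue $\mu\in(0,1)$ of $A$, the rational function $s\mapsto\chi_s(\mu)$ tends to $\mu(\mu-1)\ne0$ at infinity, so it has finitely many zeros. We can therefore choose an admissible $s$ such that $Y(s)\ne0$ and neither root of $\chi_s$ is an eigenvalue of $A$. Choose also a second admissible point $s'\ne s$.

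Apply Lemma~\ref{lem:pair} at $s$. The $n+2$ limiting eigenvalues are real and distinct, and all but one lie in $(-1,1)$. For small $\epsilon$ the same is true of the eigenvalues of the real matrix $\widetilde A$. The remaining eigenvalue equals $1$, because $1$ is always an eigenvalue. So the new solution satisfies (S), and it has one more negative vortex. By parts (i) and (ii) of the lemma, $s'$ is still admissible when $\epsilon$ is small. This proves the statement for $n+2$.
\enpf

\section{Conclusion}

We have shown that the $n$-vortex problem has at most $n!/2$ collinear relative equilibria for every choice of nonzero circulations. We have determined which sign patterns occur along the line, with a sharp sufficient condition on the strengths. Linearly stable collinear solutions exist for every $n$, and the least number of counter-rotating vortices they can contain lies between $(2n-9)/7$ and $\lfloor(n-1)/2\rfloor$.

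We do not know whether the upper value is always the true minimum, or whether the solution in Theorem~\ref{thm:exist} is unique. The nonlinear stability of the solutions in Theorem~\ref{thm:stable} is not addressed here. Our arguments also leave open the finiteness of non-collinear relative equilibria for all positive circulations and all $n$, since identity (\ref{eq:identity}) depends on collinearity.

\end{document}
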